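# Gossiping on sparse random graphs with temporary hubs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elsässer and Kaaser proved that, on a random graph of expected degree $\Omega(\log^{2+\epsilon}n)$, gossiping in the random phone call model can be done in time $O(\log^2 n/\log\log n)$ with $O(n\log n/\log\log n)$ transmissions. We give a short, self-contained proof. We replace their random walks by *hubs*, randomly chosen nodes that make many calls in a row. The analysis consists of one growth estimate, applied forwards and backwards in time. The proof also gives more: degree $\Omega(\log^{1+\epsilon}n)$ suffices, and the time is $O(\log^{1+\delta}n)$ for any fixed $\delta>0$.

## 1. Introduction

### The model

Each of the $n$ nodes of a graph starts with its own rumor. *Gossiping* is complete when every node knows every rumor.

We use the random phone call model [5, 8] in the form of [2, 6]. There is a global clock, and each node knows $n$ up to a constant factor. In each step a node may call one uniformly random neighbor. The two ends of a call may send each other one packet, containing any rumors they knew at the start of the step. Both calls and packets are charged. A call thus costs at most three units, so it suffices to count calls.

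As in [6], a *random graph of degree $d$* is either of the following.

- The Erdős–Rényi graph $G(n,p)$, with $d=pn$.
- The configuration model. Each node has $d$ stubs, and the $dn$ stubs are paired uniformly at random. Loops and parallel edges are kept, and a call uses a uniformly random stub of the caller.

### Previous results

Berenbrink, Czyzowicz, Elsässer and Gąsieniec [2] studied the complete graph. They showed that address-oblivious gossiping in time $O(\log n)$ needs $\Omega(n\log n)$ transmissions. They also showed that $O(n\log n/\log\log n)$ transmissions suffice in time $O(\log^2n/\log\log n)$. Elsässer and Kaaser extended this upper bound to sparse graphs.

**Theorem** ([6, Theorem 1]). *On a random graph of expected degree $\Omega(\log^{2+\epsilon}n)$, gossiping can be solved in the random phone call model in time $O(\log^2n/\log\log n)$ with $O(n\log n/\log\log n)$ transmissions, with probability $1-n^{-\Omega(1)}$.*

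Theirs is the only proof I know of. It has seventeen lemmas and analyzes parallel random walks that delay each other in queues. It uses mixing times, the local tree structure of random graphs, case distinctions on the degree, and earlier results on broadcasting.

### What is new

We give a simpler protocol and a much simpler proof of the following statement.

**Theorem 1.** *Fix $\epsilon,\delta>0$. On a random graph of degree $d=\Omega(\log^{1+\epsilon}n)$, in either model, gossiping can be solved in the random phone call model in time $O(\log^{1+\delta}n)$ with $O(n\log n/\log\log n)$ calls and transmissions, with probability $1-O(n^{-2})$.*

Any $\delta<1$ gives the theorem of [6] in full. That theorem asserts the existence of a protocol, and we do not analyze the particular protocol of [6].

The proof treats all degrees at once and uses no earlier result on rumor spreading or random graphs. Besides Chebyshev's inequality, it needs only two textbook bounds (see [9]).

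- **Chernoff.** If $Y$ is a sum of independent $[0,1]$-valued variables, $\mathbb EY\le m$ and $0<t\le m$, then $\Pr(|Y-\mathbb EY|\ge t)\le2\exp(-t^2/(3m))$.
- **Azuma.** If a martingale $Y_0,\dots,Y_m$ has increments of absolute value at most $c$, then $\Pr(|Y_m-Y_0|\ge t)\le2\exp(-t^2/(2mc^2))$.

Constants are not optimized.

### Credit for ideas

The plan of using rounds of cost $O(n)$, each collecting and then redistributing rumors, comes from [2, 6]. Panagiotou, Pourmiri and Sauerwald [10] showed that uneven numbers of calls can speed up broadcasting, in a model with several calls per step. Time reversal is a standard tool for push–pull protocols [3, 4, 7]. The switching martingale in Section 4 is also standard [11].

## 2. The protocol

In every call, both ends send everything they know. The protocol has integer parameters $L$ and $T$ and two building blocks.

- In a **full step**, every node makes a call.
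- In a **hub round**, each node independently becomes a hub with probability $1/L$. The round lasts $2L$ steps. In each of them every hub makes a call, and the other nodes only answer. Hubs are chosen afresh in each round.

> **Protocol.** Perform $T$ full steps, then $2T+1$ hub rounds, then $T$ full steps.

Every call goes to an independently chosen random neighbor, and no addresses are stored.

The idea is as follows. A hub round costs about $2n$ calls. If $s$ nodes know a rumor, about $s$ hubs pick it up in the first half of the round. They pass it to about $Ls$ nodes in the second half. So about $\log n/\log L$ rounds should suffice.

Throughout Sections 2–4 we assume

$$2^{20}\le L\le\sqrt{\ln n},\qquad L^T\ge n^{16}.\tag{1}$$

Let $V$ be the node set. For $A,B\subseteq V$, let $e(A,B)$ be the number of stubs (edge ends) in $A$ whose other end is in $B$. Then $e(A,B)=e(B,A)$ and $\deg v=e(v,V)$. A call by $v$ lands in $B$ with probability $e(v,B)/\deg v$.

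Call a graph **good** (for $d$ and $L$) if all its degrees lie in $[d/2,2d]$ and, for every integer $k\ge1$,

$$\left|e(A,B)-\frac{d|A||B|}{n}\right|\le\frac{dk}{L^2}\qquad\text{whenever }|A|,|B|\le k.\tag{2}$$

**Theorem 2.** *On every good graph, with probability $1-O(n^{-2})$, the protocol completes gossiping in at most $8LT$ steps with at most $14Tn$ calls.*

## 3. Analysis on a good graph

Fix a good graph. For $S\subseteq V$ and $v\in V$, put

$$q_S(v)=1-\exp\left(-\frac{L\,e(v,S)}{2d}\right).$$

Since degrees are at most $2d$ and $1-x\le\exp(-x)$, the number $q_S(v)$ is a lower bound for two probabilities:

- that $v$ calls some node of $S$, when $v$ makes $L$ calls;
- that some node of $S$ calls $v$, when each node of $S$ makes $L$ calls.

One estimate therefore serves both halves of a hub round.

**Lemma 3.** *If $1\le|S|\le2n/L^2$, then $\sum_v q_S(v)\ge L|S|/16$.*

*Proof.* Let $s=|S|$ and $W=\{v:e(v,S)>2d/L\}$. Since $e(V,S)\le2ds$, we have $|W|\le Ls$. By (2) with $k=Ls$,

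$$e(W,S)\le\frac{dLs^2}{n}+\frac{ds}{L}\le\frac{3ds}{L}\le\frac{ds}{4}.$$

As $e(V,S)\ge ds/2$, it follows that $e(V\setminus W,S)\ge ds/4$. Using $1-\exp(-x)\ge x/2$ for $0\le x\le1$, we get

$$\sum_{v\notin W}q_S(v)\ge\frac{L}{4d}\,e(V\setminus W,S)\ge\frac{Ls}{16}.\qquad\square$$

**Lemma 4 (growth).** *Suppose that $s$ nodes know a rumor at the start of a hub round, where $L\le s\le2n/L^2$. With probability at least $1-128/L$, at least $\sqrt L\,s$ nodes know it at the end.*

*Proof.* If $X$ is a sum of indicators with pairwise nonpositive covariances, then $\operatorname{Var}X\le\mathbb EX$. Chebyshev's inequality then gives

$$\Pr(X<m/2)\le4/m\qquad\text{whenever }\mathbb EX\ge m>0.\tag{3}$$

*First half.* Let $S$ be the informed set at the start. Each node $v$, independently of the others, becomes a hub and calls into $S$ during the first $L$ steps with probability at least $q_S(v)/L$. By Lemma 3, the expected number of such nodes is at least $s/16$. By (3), there are at least $s/32$ of them, except with probability at most $64/s\le64/L$.

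*Second half.* Condition on such an outcome of the hub choices and the first $L$ steps. Fix a set $H$ of exactly $\lceil s/32\rceil\le s$ informed hubs. By Lemma 3, the expected number of nodes called by $H$ in the last $L$ steps is at least $L|H|/16$.

A call that hits two distinct nodes with respective probabilities $a$ and $b$ misses both with probability $1-a-b\le(1-a)(1-b)$. Multiplying over the independent calls shows that the events "$v$ is not called by $H$" have nonpositive covariances. Hence so do their complements. By (3), except with probability at most $64/L$, the number of nodes called by $H$ is at least

$$L|H|/32\ge Ls/1024\ge\sqrt L\,s.\qquad\square$$

Put $K=\lceil2n/L^2\rceil$.

**Lemma 5.** *After $T$ full steps followed by $T$ hub rounds, the rumor of a given node $u$ is known to at least $K$ nodes with probability at least $1-2n^{-4}$.*

*Proof.* Suppose each of $T$ successive trials fails with probability at most $128/L$, given the past. By a union bound over sets of trials, the probability that at least half of them fail is at most

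$$2^T(128/L)^{T/2}=(512/L)^{T/2}\le L^{-T/4}\le n^{-4}.\tag{4}$$

Say that a full step *fails* if the informed set $S$ at its start has size less than $L$ and $u$ calls into $S$. By (2) with $k=L$, this has conditional probability at most

$$\frac{e(u,S)}{d/2}\le\frac{2L}{n}+\frac2L\le\frac4L.$$

Say that a hub round *fails* if it starts with $s$ informed nodes, where $L\le s<K$, and ends with fewer than $\sqrt L\,s$. By Lemma 4, this has conditional probability at most $128/L$.

By (4), with probability at least $1-2n^{-4}$, more than $T/2$ full steps and more than $T/2$ hub rounds do not fail. Assume this happens.

Each non-failing full step informs a new node, unless $L$ nodes are already informed. By (1), $T/2\ge8\ln n/\ln L\ge L$. So at least $L$ nodes are informed when the hub rounds begin. If their number then stayed below $K$, it would grow by a factor of at least $(\sqrt L)^{T/2}\ge n^4$, which is impossible. $\square$

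**Proof of Theorem 2.** Fix nodes $u$ and $v$, and call hub round $T+1$ the *middle round*. Define two sets.

- $A$ consists of the nodes that know the rumor of $u$ just before the middle round.
- $B$ consists of the nodes joined to $v$ by a possibly empty chain of calls, all after the middle round, whose times strictly increase towards $v$. Calls may be traversed in either direction.

Whatever a node of $B$ knows after the middle round, $v$ knows at the end.

Read the calls after the middle round in reverse order. They are distributed exactly as $T$ full steps followed by $T$ hub rounds, because, given its hubs, the steps of a round are independent and identically distributed. In this reversed schedule, $B$ is precisely the set reached by a rumor starting at $v$. So Lemma 5 applies to both sets, and $|A|,|B|\ge K$ with probability at least $1-4n^{-4}$.

The middle round is independent of $(A,B)$. Condition on such a pair, and shrink both sets to size exactly $K$. By (2),

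$$e(A,B)\ge dK\left(\frac Kn-\frac1{L^2}\right)\ge\frac{2dn}{L^4}.$$

Each $a\in A$, independently, becomes a hub of the middle round and makes its first call into $B$ with probability at least $e(a,B)/(2dL)$. One such call brings the rumor of $u$ to $v$. The probability that there is none is at most

$$\exp\left(-\frac{e(A,B)}{2dL}\right)\le\exp(-n/L^5)=O(n^{-4}).$$

A union bound over the $n^2$ pairs $(u,v)$ shows that gossiping completes with probability $1-O(n^{-2})$.

The protocol takes $2T+2L(2T+1)\le8LT$ steps. The number of hubs, summed over all rounds, is binomial with mean $(2T+1)n/L\ge3n/L$. By Chernoff's bound it is at most twice its mean, except with probability at most $2\exp(-n/L)$. The number of calls is then at most $2Tn+4(2T+1)n\le14Tn$. $\square$

## 4. Random graphs are good

**Lemma 6.** *If $d\ge512L^4\ln n$, then a random graph of degree $d$, in either model, is good with probability $1-O(n^{-2})$.*

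*Proof.* Fix $k\ge1$ and sets $A,B$ with $|A|\le k$. For now the size of $B$ is unrestricted. Let $X=e(A,B)$ and $t=dk/(2L^2)$. We claim that

$$\left|\mathbb EX-\frac{d|A||B|}n\right|\le\frac{dk}n,\qquad\Pr(|X-\mathbb EX|\ge t)\le2\exp\left(-\frac{t^2}{32dk}\right).\tag{5}$$

*In $G(n,p)$*, we have $\mathbb EX=p(|A||B|-|A\cap B|)$, which gives the first bound. Also, $X/2$ is a sum of independent $[0,1]$-valued variables, one per potential edge, and has mean at most $dk/2$. Chernoff's bound gives the second.

*In the configuration model*, each stub of $A$ is paired into $B$ with probability $d|B|/(dn-1)$ or $(d|B|-1)/(dn-1)$. Both are within $1/n$ of $|B|/n$, which gives the first bound.

For the second, reveal the partners of the at most $dk$ stubs of $A$ one at a time. This determines $X$. If $y$ and $z$ are two possible partners of the current stub, exchanging $y$ and $z$ is a bijection between the pairings that complete the two outcomes. It changes the partners of only four stubs, so it changes $X$ by at most $4$. The Doob martingale of $X$ thus has increments of absolute value at most $4$, and Azuma's inequality applies. This proves (5).

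Now $dk/n\le t$ and $t^2/(32dk)=dk/(128L^4)\ge4k\ln n$. So the inequality in (2) fails for this triple $(k,A,B)$ with probability at most $2n^{-4k}$. There are at most $n^k$ nonempty sets of size at most $k$. Hence (2) fails with probability at most

$$\sum_{k\ge1}n^{2k}\cdot2n^{-4k}=O(n^{-2}).$$

Finally, take $k=1$, $A=\{v\}$ and $B=V$. This shows that $|\deg v-d|\le d/L^2$ for all $v$, except with probability at most $2n^{-3}$. $\square$

## 5. Proof of Theorem 1

Let $\gamma=\min\{\delta,\epsilon/5,1/3\}$. Suppose first that the nodes share a number $\ell\in[\ln n,2\ln n]$, as they do if they have a common estimate of $n$. Run the protocol with

$$L=\lceil\ell^\gamma\rceil,\qquad T=\lceil16\ell/\ln L\rceil.$$

For large $n$, (1) holds and $d\ge512L^4\ln n$. Moreover $T=O(\log n/\log\log n)$ and $LT=O(\log^{1+\delta}n)$. Lemma 6 and Theorem 2 give the result.

If the nodes have different estimates of $n$, run the protocol for $\ell=2,4,8,\dots$ in turn. This timetable depends only on the global clock. A node with estimate $\hat n$ makes calls only in the runs with $\ell\le3\ln\hat n$.

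For large $n$, every node takes part in the run with $\ln n\le\ell<2\ln n$. That run completes gossiping with probability $1-O(n^{-2})$. No node calls in a run with $\ell>4\ln n$. Since $\sum_{j=1}^J2^j/j=O(2^J/J)$, the values of $T$ in the runs with $\ell\le4\ln n$ sum to $O(\log n/\log\log n)$, and the total time is $O(\log^{1+\delta}n)$.

The count of calls in the proof of Theorem 2 did not use (1). So each of these $O(\log\log n)$ runs makes at most $14Tn$ calls, except with probability at most $2\exp(-n/L)$. The total is $O(n\log n/\log\log n)$ with probability $1-O(n^{-2})$. $\square$

## 6. Two further consequences

**Expanders.** Suppose that all nontrivial adjacency eigenvalues of a $d$-regular graph have absolute value at most $\lambda$. The expander mixing lemma [1] states that

$$\left|e(A,B)-\frac{d|A||B|}{n}\right|\le\lambda\sqrt{|A||B|}.$$

The graph is therefore good whenever $\lambda\le d/L^2$. Taking $\gamma=\min\{\delta,c/3,1/3\}$ in Section 5 shows that the bounds of Theorem 1 hold on every regular graph with $\lambda\le d/\log^cn$, for any fixed $c>0$.

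**A trade-off.** For any $L$ allowed by (1), take $T=\lceil16\ln n/\ln L\rceil$. On a good graph, Theorem 2 gives time $O(L\log n/\log L)$ with $O(n\log n/\log L)$ calls. The complete graph is good, and $L$ may tend to infinity arbitrarily slowly. So any time budget $\omega(\log n)$ permits gossiping there with $o(n\log n)$ transmissions. In particular, the time bound $O(\log n)$ in the lower bound of [2] cannot be relaxed.
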